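\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ptl}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

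\begin{document}

\begin{center}
{\large\bf Structure of the simple algebras defined by bidifferential operators}\footnote{AMS Subject Classification: 17A36, 17B40, 17B65, 13N10}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $*$ be a product on a commutative associative algebra $A$ of characteristic $0$, given by a bidifferential operator of any order and subject to no identity. If its symbols leave no nontrivial ideal of $A$ stable, then $A*A$ modulo the annihilator is shown to be simple and to determine $A$. Under a further condition, which holds for all anticommutative products of first order, all isomorphisms and derivations come from $A$. The results apply to the non-graded algebras of Block type introduced by Su in 2003, which turn out not to be Lie algebras. Their classification is corrected and extended to every field of characteristic $0$, and their automorphisms and derivations are found.
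\end{abstract}

\section{Introduction}

The simple Lie algebras of Block [3] were generalized by Xu [16], who defined brackets on semigroup algebras by means of locally finite derivations. The isomorphism classes of Xu's two families were studied in [13, 15]. Su [14] then proposed a further family, which we recall in slightly greater generality.

Let $\F$ be any field of characteristic $0$, and let $V=\F^4$ with standard basis $e_1,\dots,e_4$. Put $\sigma=e_1+e_3$ and fix $\delta=\delta_3e_3\ne0$. Choose a subgroup $\Gamma\subset V$ containing $\sigma,\delta$ and a subset $J\subset\{1,2,3,4\}$ such that
\begin{equation}\label{UW}
U+W=V,\quad\text{where }U={\rm span}_\F\,\Gamma,\quad W={\rm span}_\F\{e_p\mid p\in J\}.
\end{equation}
This is weaker than conditions (1.1), (1.2) of [14]. Let $\cA=\F[\Gamma][t_p\mid p\in J]$, with derivations $\ptl_p$ given by $\ptl_px^\alpha=\alpha_px^\alpha$ for $\alpha\in\Gamma$ and acting as $\ptl/\ptl t_p$ on the variables. Set
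\begin{equation}\label{su}
[u,v]=x^\sigma(\ptl_1u\,\ptl_2v-\ptl_2u\,\ptl_1v)+(x^\delta\ptl_3u+u)\,\ptl_4v-\ptl_4u\,(x^\delta\ptl_3v+v)
\end{equation}
and $\cB=\cB(\Gamma,J,\delta)=[\cA,\cA]$. The two theorems of [14] state that $\cB$ is a simple Lie algebra and give an isomorphism criterion over algebraically closed fields. Problem 3.2 there asks for $\Der\cB$, $\Aut\cB$ and $H^2(\cB,\F)$.

The bracket \eqref{su}, however, does not satisfy the Jacobi identity. For instance, if $1,2,4\in J$, then
\[
[t_1,t_2]=x^\sigma,\quad [t_2,t_4]=t_2,\quad [t_4,t_1]=-t_1,\quad [x^\sigma,t_4]=x^{\sigma+\delta}+x^\sigma,
\]
and the Jacobi sum of $t_1,t_2,t_4$ is $x^{\sigma+\delta}-x^\sigma$. So $\cB$ lies outside the general results closest to [14], all of which concern Lie algebras. On simplicity, these are the theorems of Jordan [9] for Lie algebras of derivations and of Alahmadi and Alsulami [1] for simple Poisson algebras. On isomorphisms and derivations, they are the theorem of Shanks and Pursell [10] and its successors for vector fields [6, 11, 12] and for Poisson and Jacobi brackets [7].

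We shall show that, for products on a commutative algebra, such theorems need no identity, no restriction on the order and no local finiteness. (For the identities that products of this kind do satisfy, see [5].) Let $A$ be a commutative associative $\F$-algebra with $1$. For a linear map $P$ from $A$ to an $A$-module and $f\in A$, put $(\Delta_fP)(u)=P(fu)-fP(u)$. Recall that $P$ is a \emph{differential operator} of order $\le m$ if $\Delta_f^{m+1}P=0$ for all $f$. A \emph{differential product} on $A$ is a nonzero bilinear product $*$ whose multiplications $L_a:u\mapsto a*u$ and $R_a:u\mapsto u*a$ are differential operators of bounded order. Define
\begin{equation}
B=A*A,\qquad Z=\{z\in A\mid z*A=A*z=0\},\qquad \bar B=B/(B\cap Z),
\end{equation}
where a product of subspaces means a linear span. Let $m$ be the largest order of the $L_a$. If $m\ge1$, the maps
\begin{equation}\label{X}
X_{a,f}:y\mapsto\Delta_y\Delta_f^{m-1}L_a\qquad(a,f\in A)
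\end{equation}
are derivations of $A$; here operators of order $0$ are identified with elements of $A$. Let $\cX$ consist of these derivations and of those obtained in the same way from the $R_a$. We call $*$ \emph{transitive} if $0$ and $A$ are the only $\cX$-stable ideals of $A$. If $*$ is of \emph{first order}, i.e., all $L_a,R_a$ have order $\le1$, this says that $0$ and $A$ are the only subspaces which are ideals for both products.

In Section 2 we prove that $\bar B$ is simple for every transitive product. In Section 3 we prove that $\bar B$ determines $A$, and we describe its isomorphisms and derivations. In Section 4 we classify the algebras $\cB(\Gamma,J,\delta)$ over an arbitrary $\F$. The criterion of [14] misses some isomorphisms, even when it is read as a statement on anticommutative algebras. We also determine $\Aut\cB$ and $\Der\cB$. The remaining part of Su's problem does not arise, since $H^2$ is not defined without the Jacobi identity.

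Two of our tools have precedents. The alternating sums \eqref{alt} are modelled on the differentiators of Billig and Futorny [2]. Claim 1(i) is an analogue of the fact that torsion elements of a conformal algebra are central [4].

\section{The simplicity theorem and some examples}

We use the following standard facts (for differential operators, see [8, \S16]). The $\Delta_f$ commute, depend linearly on $f$, and obey the Leibniz rule for compositions. By polarization, $\Delta_{f_1}\cdots\Delta_{f_m}$ is a rational linear combination of powers $\Delta_f^m$. In characteristic $0$, an ideal which is maximal among the proper ideals stable under a set of derivations is prime. In particular, $A$ is a domain if it has a transitive product.

From now on $A$ is a domain, $K$ is its field of fractions, and $\Omega=\Omega_{K/\F}$ is the $K$-space of K\"ahler differentials, possibly of infinite dimension. A differential operator from $A$ to a $K$-space extends uniquely to $K$. Let $\cD(K)$ be the ring of differential operators on $K$. An element $P\ne0$ of order $m$ has a \emph{symbol} $\wh P\neq0$, the homogeneous polynomial function of degree $m$ on $\Omega$ with $\wh P(df)=\Delta_f^mP/m!$. It is nonzero at some $df$ with $f\in A$. Since $\wh{PQ}=\wh P\wh Q$, the ring $\cD(K)$ has no zero divisors.

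A bilinear map $\beta:A\times A\to K$ of bounded order in each argument is a differential operator on $A\otimes A$. It extends to $K\times K$ and has a (total) order and a symbol $\wh\beta(\xi,\eta)$ on $\Omega\oplus\Omega$. For nonzero $\beta,P,Q,R$,
\begin{equation}\label{sym}
P\beta(Qu,Rv)\ \text{ has the symbol }\ \wh P(\xi+\eta)\,\wh\beta(\xi,\eta)\,\wh Q(\xi)\,\wh R(\eta)\neq0.
\end{equation}
Applying $\Delta_{1\otimes f-f\otimes1}^n$ to $\beta$ gives
\begin{equation}\label{alt}
\sum_{k=0}^n(-1)^k\binom nk\beta(f^ku,f^{n-k}v)=
\begin{cases}0&\text{if }n>\ord\beta,\\ n!\,\wh\beta(-df,df)\,uv&\text{if }n=\ord\beta.\end{cases}
\end{equation}

Let $*$ be a differential product. If $L_a\ne0$, then $L_a(L_au*L_av)$ is not identically zero by \eqref{sym}. Hence $B*B\not\subset Z$. We denote by $\cQ$ the set of nonzero operators $L_b,R_b$ with $b\in B$. It is nonempty, and each of its members kills $Z$ and maps $A$ into $B$.

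\begin{theorem}\label{simple}
If $*$ is transitive, then every proper ideal of $(B,*)$ lies in $Z$. Thus $B*B=B$ and $\bar B$ is simple. Conversely, if $*$ is a product of first order on a Noetherian domain and $\bar B$ is simple, then $*$ is transitive.
\end{theorem}

\begin{proof}
We begin with two claims.

\begin{claim}\label{c1}
Let $P:A\to N$ be a differential operator into an $A$-module, let $\fr$ be the radical of the ideal $\{a\in A\mid aP=0\}$, and let $T:A\to A$ have order $\le m$.

{\rm(i)} If $PT=0$, then $\Delta_f^mT\in\fr$ for all $f\in A$.

{\rm(ii)} If $m\ge1$ and $T(\ker P)\subset\ker P$, then $\Delta_y\Delta_f^{m-1}T\in\fr$ for all $y\in\fr$, $f\in A$.
\end{claim}

Suppose that the element in question lies outside a prime $\fp$ minimal over $\fr$. Make $H={\rm Hom}_\F(A,N)$ an $A$-module through $N$. The $\Delta_f$, and composition on the right with any operator on $A$, are $A$-linear maps of $H$. So we may compute in the localization $H_\fp$, where $P\ne0$.

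Let $k$ be maximal such that $\Delta_g^kP\ne0$ in $H_\fp$ for some $g$. After replacing $f$ by $f+ig$ for a suitable integer $i$, we have $\Delta_f^kP\ne0$, and the element in question still lies outside $\fp$. Any product of $k+1$ operators $\Delta$ kills $P$ in $H_\fp$. Hence the Leibniz rule gives positive integers $c_j$ with
\begin{equation}\label{leib}
\Delta_h^{k+jm}(PT^j)=c_j(\Delta_h^mT)^j\,\Delta_h^kP\qquad(h\in A,\ j\ge1).
\end{equation}
In case (i), this is a contradiction for $j=1$ and $h=f$.

In case (ii), both $y$ and $\Delta_y$ act nilpotently on $P$, so $y^nP=0$ and $P(y^nA)=0$ for some $n$. As $T$ preserves $\ker P$, the same two equations hold for $PT^j$. Thus $\Delta_y^{2n}(PT^j)=0$ for all $j$. Put $h=f+ty$ with $t\in\Q$. The left side of \eqref{leib} is then a polynomial in $t$ of degree $<2n$.

On the right side, $\ell(t)=\Delta_h^mT\in A[t]$ has its linear coefficient outside $\fp$. By the minimality of $\fp$, each element of $\fp$ acts nilpotently on $P$ in $H_\fp$. So some nonzero $A$-multiple $z(t)$ of $\Delta_h^kP$ is killed by all those coefficients of $\ell$ which lie in $\fp$. The other coefficients act invertibly, whence $\deg(\ell^jz)\ge j$. For $j=2n$ this is a contradiction, and Claim \ref{c1} follows.

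\begin{claim}\label{c2}
Let $*$ be transitive, and let $\cX_B\subset\cX$ consist of the derivations which come from $L_b,R_b$ with $b\in B$.

{\rm(i)} The only $\cX_B$-stable ideals of $A$ are $0$ and $A$.

{\rm(ii)} The elements $\wh Q(df)$, for $Q\in\cQ$ and $f\in A$, generate the unit ideal.

{\rm(iii)} $B\cdot B=A$ for the associative product.
\end{claim}

If (i) fails, there is a nonzero $\cX_B$-stable prime $\fp$. It is not $\cX$-stable, say $X_{a,f}(y)\notin\fp$ with $y\in\fp$ (right multiplications are treated alike). By polarization, $\Delta_g^mL_a\notin\fp$ for some $g$. The map $P:A\to A/\fp$, $u\mapsto X_{u,f}(y)+\fp$, is a nonzero differential operator, and its annihilator is $\fp$. It vanishes on $B$, so $PL_a=0$. This contradicts Claim \ref{c1}(i).

The ideal in (ii) is nonzero, and by polarization it contains $X(A)$ for every $X\in\cX_B$. So it equals $A$ by (i). Finally, \eqref{alt} for $\beta(u,v)=Qu\cdot Qv$ gives $\wh Q(df)^2A\subset B\cdot B$, and (iii) follows from (ii). This proves Claim \ref{c2}.

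\medskip
Now let $\cI\not\subset Z$ be an ideal of $(B,*)$. Some multiplication by an element of $\cI$ is nonzero, and its square is a differential operator $T\ne0$ with $T(A)\subset\cI$. Make $N={\rm Hom}_\F(A,A/\cI)$ an $A$-module by $(f\phi)(v)=\phi(fv)$. Reducing modulo $\cI$, define maps from $A$ to products of copies of $N$ by
\[
P_0(u)=(L_u,R_u),\qquad P_1(u)=(L_uL_a,\,R_uL_a)_{a\in A}.
\]
Both are differential operators by \eqref{alt}.

The kernel of $P_1$ is $\{u\mid u*B+B*u\subset\cI\}$. It contains $\cI$, and is therefore stable under $L_b,R_b$ for $b\in B$. Also $P_1T=0$. By Claim \ref{c1}, the ideal $\fr$ attached to $P_1$ is nonzero and $\cX_B$-stable. By Claim \ref{c2}(i) it contains $1$, so $P_1=0$. Hence $\cI$ is an ideal of $(A,*)$, that is, $\cI\subset\ker P_0$. The same argument now applies to $P_0$ and gives $P_0=0$. This means $\cI=B$. In particular $B*B=B$, and $\bar B$ is simple.

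For the converse, let $I\ne0$ be an $\cX$-stable ideal. Since $*$ is of first order, each $I^n$ is an ideal of $(A,*)$. For $Q\in\cQ$ and $0\ne c\in I^n$, we have $Q(cA)\subset B\cap I^n$ and $Q^2c\ne0$. Thus $B\cap I^n\not\subset Z$, and $B\subset I^n+Z$ by simplicity. Then $0\ne B*B\subset I^n$ for all $n$, and Krull's intersection theorem gives $I=A$.
\end{proof}

\begin{example}\label{ex}
(1) Let $[u,v]=\Lambda(u,v)+uE(v)-vE(u)$ be a nonzero bracket, where $\Lambda$ is any skew biderivation and $E$ any derivation of $A$. The set $\cX$ consists of the derivations $X_u=\Lambda(u,\cdot)+uE$. When $E=0$ and the Jacobi identity holds, the first part of Theorem \ref{simple} is the theorem of [1].

(2) On $\F[t]$, every product $u*v=\sum c_{ij}u^{(i)}v^{(j)}$ of positive order with $c_{ij}\in\F$ is transitive. Indeed, nonzero operators with constant coefficients are surjective, so $d/dt\in\cX$. This covers the nonzero Rankin--Cohen brackets of positive order and fixed weights.

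(3) On $\F[t_1,t_2]$, the commutative Monge--Amp\`ere product $u*v=u_{11}v_{22}-2u_{12}v_{12}+u_{22}v_{11}$ (subscripts denote partial derivatives) is transitive, since $\ptl_1^2$ and $\ptl_2^2$ are multiplications. So $\F[t_1,t_2]/(\F+\F t_1+\F t_2)$ is simple under this product.
\end{example}

\section{Isomorphisms and derivations}

Let $\mu(\xi,\eta)$ be the symbol of $*$. We call $*$ \emph{primitive} if, for some finite dimensional subspace $\Omega_0\subset\Omega$, the restriction of $\mu$ to $\Omega_0\oplus\Omega_0$ is nonzero and has no factor
\begin{equation}\label{prim}
p(\xi)p(\eta)\quad\text{or}\quad p(\xi+\eta)
\end{equation}
with $p$ a nonconstant polynomial on $\Omega_0$. Factors of a homogeneous polynomial are homogeneous, so the condition then holds for every larger $\Omega_0$.

Every bracket in Example \ref{ex}(1) is primitive. If $\Lambda\ne0$, its symbol restricts to $\xi_1\eta_2-\xi_2\eta_1$ on a suitable plane. If $\Lambda=0$, it restricts to $\eta_1-\xi_1$ on a suitable line.

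Objects attached to a second domain $A'$ with a differential product $*'$ carry a prime. If $\lambda:A\to K'$ is an $\F$-algebra homomorphism, a map $A\to K'$ is called \emph{$\lambda$-differential} if it is a differential operator for the module structure given by $\lambda$. A nonzero map is $\lambda$-differential for at most one $\lambda$.

\begin{theorem}\label{rigid}
Let $A,A'$ be domains with differential products, and let $\theta:\bar B\to\bar B'$ be an isomorphism.

{\rm(i)} There are an $\F$-isomorphism of fields $\lambda:K\to K'$, a nonzero differential operator $T$ on $A$ with image in $B$, and a $\lambda$-differential map $\psi:A\to B'$ such that $\psi u$ represents $\theta(Tu)$ for all $u\in A$. The rings $\lambda(A)$ and $A'$ have a nonzero ideal in common. If both products are transitive, then $\lambda(A)=A'$.

{\rm(ii)} If $*$ is primitive, then for some $c\in K'$ the map $c\lambda:u\mapsto c\,\lambda(u)$ is an isomorphism $(K,*)\to(K',*')$ which induces $\theta$ on $\bar B*\bar B$. If moreover both products are transitive, then $c$ is a unit of $A'$, and $\theta$ is induced by the isomorphism $c\lambda:(A,*)\to(A',*')$.

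{\rm(iii)} If $*$ is transitive and primitive, every derivation of $\bar B$ is induced by a derivation of $(A,*)$ of the form $Y+h$, where $Y$ is a derivation of the associative algebra $A$ and $h\in A$.
\end{theorem}

\begin{proof}
For linear maps $\Phi,\Psi:A\to\cD(K')$ whose values have bounded order, put
\[
\la\Phi,\Psi\ra_f^n(u,v)=\sum_{k=0}^n(-1)^k\binom nk\Phi(f^ku)\,\Psi(f^{n-k}v)\in\cD(K').
\]

\begin{claim}\label{c3}
Suppose that $\Phi\ne0$ and that $\la\Phi,\Phi\ra_f^n=0$ for some $n$ and all $f$. Then there is a homomorphism $\lambda:A\to K'$ with the following property for every $\Psi$. If, for some $n$, the maps $v\mapsto\la\Phi,\Psi\ra_f^n(u,v)w$ are $\lambda$-differential of order bounded independently of $f,u\in A$ and $w\in K'$, then all the maps $v\mapsto\Psi(v)w$ are $\lambda$-differential.
\end{claim}

Let $H={\rm Hom}_\F(A,K')$, a $K'$-space, and define $s_f$ on $H$ by $(s_f\phi)(u)=\phi(fu)$. The space $H\otimes_{K'}H$ embeds in the space of bilinear maps $A\times A\to K'$. Let $e$ be the largest order of the $\Phi(u)$, and choose $g\in K'$ such that $\phi:u\mapsto\Delta_g^e\Phi(u)$ is a nonzero element of $H$. Applying $\Delta_g^{2e}$ to the hypothesis gives
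\[
(1\otimes s_f-s_f\otimes1)^n(\phi\otimes\phi)=0 .
\]
Thus $\phi,s_f\phi,\dots,s_f^n\phi$ are linearly dependent. So $E=K'[s_f]\phi$ is finite dimensional, and $1\otimes s_f-s_f\otimes1$ is nilpotent on $E\otimes E$. Consequently $s_f$ has a single eigenvalue $\lambda(f)$ on $E$, and it lies in $K'$, being the trace divided by $\dim E$. The commuting operators $s_f-\lambda(f)$ are all nilpotent on the nonzero space spanned by the $s_a\phi$, $a\in A$. Hence $\lambda$ is a homomorphism.

Now let $\Psi$ and $n$ be as in the claim. Fix $f$, and put $z=s_f-\lambda(f)$ and $H_j=\ker z^j$. For $P\in\cD(K')$ and $\chi\in H$ we have $z(P\chi)=P(z\chi)+(\Delta_{\lambda(f)}P)\chi$. So $PH_j\subset H_{j+e}$ if $\ord P\le e$. Define $\Psi_r^w\in H$ by
\[
\Psi_r^w(v)=(\Delta_g^r\Psi(v))w .
\]
We show by descending induction on $r$ that $\Psi_r^w\in H_{j_r}$, with $j_r$ independent of $f$ and $w$. The case $r=0$ is the assertion of the claim.

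For large $r$ we have $\Psi_r^w=0$. For the inductive step, apply $\Delta_g^{e+r}$ to $\la\Phi,\Psi\ra_f^n(u,v)$, evaluate at $w$, and regard the result as a function of $v$. By hypothesis it lies in some $H_j$ with $j$ independent of $f,u,w$. By the Leibniz rule it equals
\[
\sum_{i=0}^e\binom{e+r}i\sum_{k=0}^n(-1)^k\binom nk\bigl(\Delta_g^i\Phi(f^ku)\bigr)\,s_f^{n-k}\Psi_{e+r-i}^w .
\]
By induction, the terms with $i<e$ also lie in $H_j$ after a uniform increase of $j$. Hence $z^j$ kills the term with $i=e$ for every $u$. With $\chi=z^j\Psi_r^w$, this reads
\[
(1\otimes z-z\otimes1)^n(\phi\otimes\chi)=0 .
\]
Apply $z^l\otimes1$, where $l$ is maximal with $z^l\phi\ne0$. We get $z^l\phi\otimes z^n\chi=0$, so $\Psi_r^w\in H_{j+n}$. This proves Claim \ref{c3}.

\medskip
\emph{Proof of} (i). For $b\in B$ we write $\theta b$ for any representative in $B'$. Let $M$ be the associative algebra generated by $\cQ$. It acts faithfully on $\bar B$: if $P(B)\subset Z$, then $QPQ=0$ for $Q\in\cQ$, so $P=0$. Therefore conjugation by $\theta$ is an isomorphism $M\to M'$, $P\mapsto P'$, which sends $L_b,R_b$ to $L'_{\theta b},R'_{\theta b}$.

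For $Q\in\cQ$, put $\Phi_Q(u)=R_{Qu}$ if $Q=L_b$, and $\Phi_Q(u)=L_{Qu}$ if $Q=R_b$. Then $\Phi_Q(u)\in M$ and $\Phi_Q(u)b=Q^2u$, so $\Phi_Q\ne0$. Fix $Q_0\in\cQ$. By \eqref{alt}, $\la\Phi_{Q_0},\Phi_Q\ra_f^n=0$ for large $n$ and all $f$. These are relations in $M$, so they also hold for the maps $u\mapsto\Phi_Q(u)'$. Claim \ref{c3} now gives a homomorphism $\lambda:A\to K'$, independent of $Q$, such that
\[
\psi=Q'\theta Q:\ u\mapsto\Phi_Q(u)'(\theta b)
\]
is $\lambda$-differential. Put $T=Q^2$. Since $\theta Q=Q'\theta$ on $\bar B$,
\begin{equation}\label{psi}
\psi u\text{ represents }\theta(Tu)\ \ (u\in A),\qquad \psi b=T'\theta b\ \ (b\in B).
\end{equation}
In the same way $\psi'=Q\theta^{-1}Q'$ is $\lambda'$-differential for some $\lambda':A'\to K$, and \eqref{psi} and its analogue give $\psi'\psi=Q^4$.

If $\lambda(f)=0$, then $\psi(f^nA)=0$ for large $n$, so $Q^4f^n=0$ and $f=0$. Thus $\lambda$, and likewise $\lambda'$, extends to the field of fractions. The nonzero differential operator $Q^4=\psi'\psi$ is $\lambda'\lambda$-differential, so $\lambda'\lambda={\rm id}$ and $\lambda$ is an isomorphism. From now on we identify $K'$ with $K$ by $\lambda$, so that $\psi,\psi'\in\cD(K)$.

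For $0\ne a'\in A'$, the operator $\psi'a'\psi$ preserves $A$ and has the symbol $a'\wh Q^4$. Hence
\[
\wh Q(df)^4A'\subset A\qquad(Q\in\cQ,\ f\in A).
\]
So $c_1A'\subset A$ and, by symmetry, $c_2A\subset A'$ for some nonzero $c_1,c_2$. Then $c_1c_2AA'$ is a common ideal. If both products are transitive, Claim \ref{c2}(ii) gives $A'\subset A$ and $A\subset A'$. This proves (i).

\begin{claim}\label{c4}
Let $*$ be primitive. Let $S,S_1,T,T_1\in\cD(K)$ be nonzero, with $\wh S_1=\wh S$ and $\wh T_1=\wh T$. Suppose that a bidifferential operator $\beta$ satisfies
\begin{equation}\label{cob}
T_1\beta(Tu,Tv)=T_1(Su*Tv+Tu*Sv)-S_1(Tu*Tv)
\end{equation}
up to terms of order less than $2\ord T+\ord S+\deg\mu$. Then $r=\wh S/\wh T$ is a polynomial function; in particular $\ord S\ge\ord T$. If $\beta=0$, then $r$ is linear.
\end{claim}

By \eqref{sym}, the function $(r(\xi)+r(\eta)-r(\xi+\eta))\mu$ equals $\wh\beta$ or $0$. On any sufficiently large finite dimensional subspace $\Omega_0$, write $r=p/q$ in lowest terms. A nonzero polynomial in $\xi$, one in $\eta$ and one in $\xi+\eta$ are always pairwise coprime. Clearing denominators, we see that $q(\xi+\eta)$ divides $\mu$, so $q$ is constant. Thus $r$ is a homogeneous polynomial on every large $\Omega_0$, and hence on $\Omega$. If $\beta=0$, it is additive and so has degree $1$. This proves Claim \ref{c4}.

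\medskip
\emph{Proof of} (ii). From \eqref{psi} we obtain
\begin{equation}\label{main}
\psi T=T'\psi,\qquad \psi(Tu*Tv)=T'(\psi u*'\psi v).
\end{equation}
The first equation gives $\wh{T'}=\wh T$. Write $\wh\psi/\wh T=p/q$ in lowest terms on a large $\Omega_0$. The second equation gives
\[
p(\xi+\eta)\,q(\xi)q(\eta)\,\mu=q(\xi+\eta)\,p(\xi)p(\eta)\,\mu'.
\]
So $q(\xi+\eta)p(\xi)p(\eta)$ divides $\mu$, and $p,q$ are constant. Hence $\wh\psi=c\,\wh T$ with $0\ne c\in K$.

For the moment replace $\psi$, $T'$ and $u*'v$ by $c^{-1}\psi$, $c^{-1}T'c$ and $c^{-1}(cu*'cv)$. This preserves \eqref{main}, and now $\wh\psi=\wh T$ and $\mu'=\mu$. Put $S=\psi-T$ and $S_1=\psi-T'$. Then \eqref{main} becomes $S_1T=T'S$ and
\[
T'(Tu*Tv-Tu*'Tv)=T'(Su*'Tv+Tu*'Sv+Su*'Sv)-S_1(Tu*Tv).
\]
If $S\ne0$, then $\wh S_1=\wh S$ and $\ord S<\ord T$, which contradicts Claim \ref{c4} for $\beta(u,v)=u*v-u*'v$. So $S=S_1=0$, and the two products agree. In the original notation,
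\[
\psi=cT=T'c,\qquad c(u*v)=cu*'cv\quad(u,v\in K).
\]
For $b\in B$ and $v\in A$, these equations and \eqref{psi} give
\[
T'(\theta b*'\psi v)=\psi(b*Tv)=T'(cb*'\psi v).
\]
Thus $T'L'_{\theta b-cb}\,\psi=0$, so $L'_{\theta b-cb}=0$. Similarly $R'_{\theta b-cb}=0$. Therefore $\theta b_1*'\theta b_2=c(b_1*b_2)$ for $b_1,b_2\in B$, as required. If both products are transitive, then $cB=B'$ by Theorem \ref{simple}. Since $A=A'$ and $AB=A=AB'$ by Claim \ref{c2}(iii), we get $cA=A$. This proves (ii).

\medskip
\emph{Proof of} (iii). A derivation $D$ of $\bar B$ induces the derivation $P\mapsto\dot P=[D,P]$ of $M$, which sends $L_b,R_b$ to $L_{Db},R_{Db}$. Fix $Q\in\cQ$ and put $\Phi=\Phi_Q$, $T=Q^2$. The homomorphism attached to $\Phi$ by Claim \ref{c3} is the inclusion $A\to K$, as one sees by taking $\Psi=\Phi$. Differentiating $\la\Phi,\Phi\ra_f^n=0$ gives
\[
\la\Phi,\dot\Phi\ra_f^n(u,v)w=-\la\dot\Phi,\Phi\ra_f^n(u,v)w .
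\]
The right side is a differential operator in $v$ of bounded order. By Claim \ref{c3}, $QDQ$ is a differential operator, since it has the form $v\mapsto\dot\Phi(v)b$.

Put $\psi=QDQ+\dot QQ$ and $\psi_1=QDQ-Q\dot Q$. Then $\psi u$ represents $D(Tu)$, and $\psi_1=TD$ on $B$. Hence
\begin{equation}\label{der}
\psi_1T=T\psi,\qquad\psi_1(b*Tv)=T(Db*Tv+b*\psi v)\quad(b\in B,\ v\in A).
\end{equation}
For any $P\in\cD(K)$ put
\[
S=\psi-PT,\qquad S_1=\psi_1-TP,\qquad\beta(u,v)=P(u*v)-Pu*v-u*Pv .
\]
By \eqref{der} with $b=Tu$, we have $S_1T=TS$, and \eqref{cob} holds exactly with $T_1=T$.

Start with $P=0$. If $S\neq0$, then $\wh S/\wh T$ is linear by Claim \ref{c4}, so it is the symbol of a derivation $Y$ of $K$. Take $P=Y$. If the new $S$ is nonzero, then $\ord S\le\ord T$, so $\wh S/\wh T$ is an element $h\in K$. Take $P=Y+h$. The order drops again, so now $S=0$ by Claim \ref{c4}. Thus for some $P=Y+h$ we have $S=S_1=0$, and then $\beta=0$.

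Now \eqref{der} gives $TL_{Db-Pb}T=0$, so $L_{Db-Pb}=0$; similarly $R_{Db-Pb}=0$. Therefore $P(b_1*b_2)=Db_1*b_2+b_1*Db_2$. Since $B=B*B$, the operator $P$ preserves $B$ and induces $D$. Finally,
\[
(Y+2h)(b_1b_2)=(Pb_1)b_2+b_1(Pb_2)\in A .
\]
By Claim \ref{c2}(iii), $Y+2h$ preserves $A$. So $h\in A$ and $Y(A)\subset A$.
\end{proof}

\begin{example}
(1) Neither kind of factor in \eqref{prim} can be allowed in (ii). The products $\ptl u\,\ptl v$ and $\ptl(uv)$ on $\F[t]$, where $\ptl=d/dt$, are transitive, with symbols $\xi\eta$ and $\xi+\eta$. The map $\ptl:\F[t]/\F\to\F[t]$ is an isomorphism between the two simple algebras. Neither it nor its inverse has the form $c\lambda$, since the products have different total orders.

(2) The Monge--Amp\`ere product has the symbol $(\xi_1\eta_2-\xi_2\eta_1)^2$ and is primitive. For an automorphism $c\lambda$, the unit $c$ is a scalar and $\lambda$ preserves $Z=\F+\F t_1+\F t_2$. So the automorphism group of the simple algebra in Example \ref{ex}(3) is the affine group of the plane, with $c=(\det\lambda)^{-2}$.
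\end{example}

\section{Isomorphism classes and derivations of Su's algebras}

We return to \eqref{UW} and \eqref{su}. Elements of $\cA\otimes\bigwedge V$ are called \emph{forms}, with $du=\sum_p\ptl_p(u)e_p$ and $de_p=0$. They are graded by $\Gamma$. For $v\in W$ put $t_v=\sum v_pt_p$. Since $dx^\alpha=x^\alpha\alpha$ and $dt_v=v$, condition \eqref{UW} shows that the forms $du$ generate $\cA\otimes V$. We identify this module with the dual of $\bigoplus_p\cA\ptl_p$.

For $\gamma\in V$ put $d_\gamma=d+\gamma\wedge$. Its anticommutator with contraction by $\ptl_p$ is $\ptl_p+\gamma_p$, so $d_\gamma$ is acyclic in every degree $\alpha\ne-\gamma$. In degree $-\gamma$ the polynomial Poincar\'e lemma applies. Hence the $d_\gamma$-closed $1$-forms are
\begin{equation}\label{H1}
d_\gamma u+x^{-\gamma}v\qquad(u\in\cA,\ v\in V),
\end{equation}
where the last term is absent if $\gamma\notin\Gamma$, and otherwise $v$ is unique modulo $W$.

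Put
\[
\Lambda=x^\sigma\ptl_1\wedge\ptl_2+x^\delta\ptl_3\wedge\ptl_4,\qquad
\omega=x^{-\sigma}e_1\wedge e_2+x^{-\delta}e_3\wedge e_4,\qquad \vt=x^{-\delta}e_3 .
\]
Then
\begin{equation}\label{geo}
[u,v]=\Lambda(du+u\vt,\,dv+v\vt),\qquad d\omega=-e_3\wedge\omega,
\end{equation}
and exterior multiplication by $\omega$ is injective on $1$-forms.

\begin{theorem}\label{susimple}
The bracket \eqref{su} is transitive and primitive, and $Z=0$. The algebra $\cB$ is simple, and it is never a Lie algebra.
\end{theorem}

\begin{proof}
The derivations $X_u=\Lambda(du+u\vt,\cdot)$ generate $\bigoplus\cA\ptl_p$. A nonzero ideal stable under all $\ptl_p$ contains a common eigenvector, hence a unit $x^\alpha$. So the bracket is transitive. It is primitive, being of the kind in Example \ref{ex}(1). If $z\in Z$, then $X_z=0$, so $z=-x^\delta\ptl_3z$. The finite set of degrees occurring in $z$ is then stable under subtraction of $\delta$, so $z=0$. By Theorem \ref{simple}, $\cB$ is simple.

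The operators $\nabla_p=\ptl_p+\vt_p$ commute, where $\vt=\sum\vt_pe_p$. So in the Jacobi sum the terms containing some $\nabla_k\nabla_i$ cancel. What remains is the cyclic sum of $\sum_{i,j,k,l}\Lambda^{kl}(\ptl_k\Lambda^{ij}-\vt_k\Lambda^{ij})\nabla_iu\,\nabla_jv\,\nabla_lw$, that is,
\begin{equation}\label{jac}
\sum_{\rm cyc}[[u,v],w]=x^{\sigma+\delta}(1-\vt_3)\sum_{\rm cyc}(\ptl_1u\,\ptl_2v-\ptl_2u\,\ptl_1v)\,\ptl_4w .
\end{equation}
Here $\vt_3=x^{-\delta}\ne1$. By Claim \ref{c2}(iii), the forms $db$ with $b\in\cB$ generate $\cA\otimes V$, so \eqref{jac} does not vanish on $\cB$.
\end{proof}

Formula \eqref{jac} holds equally for $\vt=e_3$, and so it shows how to obtain Lie algebras from Su's construction: replace $x^\delta\ptl_3+1$ by $x^\delta(\ptl_3+1)$ in \eqref{su}. This bracket is again transitive and primitive, and Theorems \ref{simple} and \ref{rigid} apply to it.

We divide the groups $\Gamma$ into five types according to their span $U$. For each type we list linear maps $\tau$; always $\tau e_3=e_3$, the coefficients lie in $\F$, and $a_0,a_2,a_4\ne0$.
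\[
\begin{array}{c|l|l}
\text{type}&U&\tau\\ \hline
\rm I&V&\tau e_1=e_1,\ \ \tau e_2=a_1e_1+a_2e_2,\ \ \tau e_4=a_3e_3+a_4e_4\\
\rm II&\la e_1,e_2,e_3\ra&\tau e_1=e_1,\ \ \tau e_2=a_1e_1+a_2e_2+be_3\\
\rm III&\la e_1,e_3,e_4\ra&\tau e_1=a_0e_1,\ \ \tau e_4=be_1+a_3e_3+a_4e_4\\
\rm IV&\la e_1,e_3\ra&\tau e_1=a_0e_1+be_3\\
\rm V&\la e_1,e_3,e_4+\kappa e_2\ra,\ \kappa\ne0&\text{as in type I}
\end{array}
\]
We call $(J,\delta)$ \emph{resonant} if $\delta_3=1$ and $3\notin J$.

\begin{theorem}\label{class}
The algebras $\cB(\Gamma,J,\delta)$ and $\cB(\Gamma',J',\delta')$ are isomorphic if and only if $(J,\delta)=(J',\delta')$, the groups $\Gamma,\Gamma'$ have the same type, and $\tau\Gamma=\Gamma'$ for a map $\tau$ of that type such that:

{\rm(a)} $\tau e_p\in W$ whenever $p\in J$ and $\tau e_p$ is listed, except that this is not required in type {\rm V} when $(J,\delta)$ is resonant and $2\notin J$;

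{\rm(b)} in type {\rm III}, $b=0$ if $(J,\delta)$ is resonant;

{\rm(c)} in types {\rm I} and {\rm V}, there is a character $\chi:\Gamma\to\F^\times$ with $\chi(\delta)=1$ and $\chi(\sigma)=a_2/a_4$.

\noindent The isomorphisms, and in particular the elements of $\Aut\cB$, are exactly the maps $a_4^{-1}\lambda$ with $\lambda$ as described in Cases {\rm1--5} below.
\end{theorem}

If $\F$ is algebraically closed, (c) is automatic, because $\F^\times$ is divisible and $\sigma,\delta$ are independent. The maps of one type which satisfy (a) and (b) form a group. The structure space is then the disjoint union, over all $J$, $\delta$ and types, of the sets of orbits of these groups on the corresponding subgroups $\Gamma$.

\begin{proof}
We use the letters $x,t,\ptl,e$ in both algebras. By Theorem \ref{rigid}, an isomorphism has the form $c\lambda$, with $\lambda:\cA\to\cA'$ an associative isomorphism and $c$ a unit. Since $\lambda X_u\lambda^{-1}=X'_{c\lambda u}$, the map $\lambda$ extends to forms and commutes with $d$. The bracket in \eqref{geo} determines $\Lambda$ and $\vt$. So $c\lambda$ preserves brackets exactly when
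\begin{equation}\label{conf}
\lambda\omega=c^{-1}\omega',\qquad\lambda\vt=\vt'+c^{-1}dc .
\end{equation}

The units of $\cA$ are the nonzero scalar multiples of the $x^\alpha$. Hence $\lambda x^\alpha=\chi(\alpha)x^{\tau\alpha}$ for a character $\chi$ and an isomorphism $\tau:\Gamma\to\Gamma'$. Applying $d$, we see that $\lambda$ sends the $1$-form $\alpha$ to $\tau\alpha$. So $\tau$ extends to a linear bijection $U\to U'$. By \eqref{H1}, a constant $1$-form is exact if and only if it lies in $W$. Thus $\tau(U\cap W)=U'\cap W'$, and for a linear function $\ell$ on $U\cap W$,
\begin{equation}\label{lam}
\lambda x^\alpha=\chi(\alpha)x^{\tau\alpha},\qquad\lambda t_v=t_{\tau v}+\ell(v)\quad(v\in U\cap W).
\end{equation}
In particular $\lambda$ maps $\cA_0=\F[\Gamma][t_v\mid v\in U\cap W]$ onto $\cA_0'$.

The form $c^{-1}dc$ is constant, while $\lambda\vt$ and $\vt'$ are homogeneous of nonzero degree. So \eqref{conf} gives $c=a_4^{-1}$ for some $a_4\in\F^\times$, and $\tau\delta=\delta'$, $\tau e_3=\chi(\delta)e_3$. Applying $\lambda$ to $d\omega=-e_3\wedge\omega$ gives $\tau e_3=e_3$. Therefore \eqref{conf} is equivalent to $c=a_4^{-1}$, $\delta=\delta'$, $\tau e_3=e_3$, $\chi(\delta)=1$ and
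\begin{equation}\label{E}
\chi(\sigma)^{-1}x^{-\tau\sigma}\,\tau e_1\wedge\lambda e_2+x^{-\delta}e_3\wedge\lambda e_4
=a_4\,(x^{-\sigma}e_1\wedge e_2+x^{-\delta}e_3\wedge e_4).
\end{equation}
Since $\ad1=\ptl_4$, we also have $\ptl_4\lambda=a_4\lambda\ptl_4$, and so $(\tau v)_4=a_4v_4$ for $v\in U$. Together with $\dim U=\dim U'$, this shows that each of the types I, II, IV is preserved.

We shall find in every case that $\tau$ preserves $\la e_1,e_3\ra$. This implies $J=J'$. Indeed, $J\cap\{1,3\}$ is determined by the exactness of $e_3$ and by $\dim(W\cap\la e_1,e_3\ra)$. Next, $4\in J$ if and only if $1\in\ptl_4\cA$. Finally, $|J|$ is the transcendence degree of $\cA$ over the span of its units.

In types I--IV, the equality $\tau(U\cap W)=U\cap W$ is condition (a), and $\cA$ is the polynomial ring over $\cA_0$ in the $t_p$ with $e_p\notin U$. Any associative isomorphism satisfying \eqref{lam} extends to forms by $\lambda|_U=\tau$ and $\lambda e_p=d\lambda t_p$ for these $p$. So in these types both directions of the theorem reduce to solving \eqref{E}.

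\medskip
\underline{\emph{Case 1}: type I.} Here $\lambda$ is given by \eqref{lam}, and $\lambda e_p=\tau e_p$ for all $p$. Comparing degrees in \eqref{E} gives $\tau\sigma=\sigma$, so $\tau e_1=e_1$. Then \eqref{E} says precisely that $\tau$ is as in the table, with $a_2=a_4\chi(\sigma)$.

\medskip
\underline{\emph{Case 2}: type II.} Since $\ptl_4\lambda t_4=a_4$, we have $\lambda t_4=a_4t_4+h$ with $h\in\cA_0'$. Multiplying \eqref{E} by $e_3$ shows that $\tau\sigma=\sigma$ and that $\tau$ is as in the table, with $a_2=a_4\chi(\sigma)$. The rest of \eqref{E} is $\ptl_2h=0$ and $\ptl_1h=b\chi(\sigma)^{-1}x^{\delta-\sigma}$. So for every such $\tau$ and every $\chi$ with $\chi(\delta)=1$, the solutions are $a_4=a_2/\chi(\sigma)$ and
\[
\lambda t_4=a_4t_4-b\chi(\sigma)^{-1}x^{\delta-\sigma}+h_0,\qquad h_0\in\cA_0',\quad\ptl_1h_0=\ptl_2h_0=0 .
\]

\medskip
Before Cases 3 and 5 we separate types III and V. Put $\kappa=0$ in type III, and in both types
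\[
f=e_4+\kappa e_2,\qquad\zeta=x^{-\sigma}e_1-\kappa x^{-\delta}e_3,\qquad\text{so that}\quad\omega=\zeta\wedge e_2+x^{-\delta}e_3\wedge f .
\]
We have $\cA=\cA_0[t]$, where $t=t_2$ if $2\in J$ and $t=t_4$ otherwise. So $\lambda t$ is a unit times $t'$ plus an element of $\cA'_0$. Hence $\lambda e_2\equiv we_2$ modulo $\cA'\otimes U'$, for a unit $w$. Using $V=U'\oplus\F e_2$ and comparing the terms of \eqref{E} which contain $e_2$, we get
\begin{equation}\label{zeta}
w\,\bigl(\chi(\sigma)^{-1}x^{-\tau\sigma}\tau e_1-\kappa x^{-\delta}e_3\bigr)=a_4\,\bigl(x^{-\sigma}e_1-\kappa'x^{-\delta}e_3\bigr).
\end{equation}
Counting homogeneous components shows that $\kappa=0$ if and only if $\kappa'=0$.

\medskip
\underline{\emph{Case 3}: type III.} By \eqref{zeta}, $\tau$ is as in the table and
\[
\lambda t_2=a_0^{-1}a_4\chi(\sigma)\,x^{(a_0-1)e_1}t_2+h,\qquad h\in\cA_0'.
\]
Here $(a_0-1)e_1=\tau\sigma-\sigma\in\Gamma'$. The rest of \eqref{E} is
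\[
\ptl_4h=0,\qquad\ptl_3h=a_0^{-1}b\,\chi(\sigma)\,x^{a_0e_1+(1-\delta_3)e_3}.
\]
This is solvable unless $b\ne0$ and $(J,\delta)$ is resonant, which gives (b).

\medskip
\underline{\emph{Case 4}: type IV.} Here $2,4\in J$, and $\tau$ is automatically as in the table. We have $\omega=-d_{e_3}\pi$, where $\pi=x^{-\sigma}t_2e_1+x^{-\delta}t_4e_3$. So \eqref{E} says that
\[
\lambda\pi=a_4\pi+\phi,\qquad\phi\in\cA'e_1+\cA'e_3,\quad d_{e_3}\phi=0 .
\]
The coefficients of such a $\phi$ are killed by $\ptl_2,\ptl_4$, so they lie in $\cA_0'$. For any $a_4\neq0$ and any such $\phi$, for example $\phi=0$, the equation determines $\lambda t_2,\lambda t_4$ as an invertible affine substitution over $\cA_0'$.

\medskip
\underline{\emph{Case 5}: type V.} By \eqref{zeta}, $w$ is the scalar $a_2=a_4\kappa'/\kappa$, and $\tau e_1=e_1$, $a_2=a_4\chi(\sigma)$. Write $\tau f=\kappa a_1e_1+a_3e_3+a_4f'$. Then $\tau$ is the restriction to $U$ of the map in row I, which we also denote by $\tau$. Thus
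\begin{equation}\label{eps}
\lambda e_1=e_1,\quad\lambda e_2=\tau e_2+\phi,\quad\lambda e_3=e_3,\quad\lambda e_4=\tau e_4-\kappa\phi
\end{equation}
for a closed $1$-form $\phi$. Equation \eqref{E} becomes $\zeta'\wedge\phi=0$, that is, $\phi\in\cA'\zeta'$. Moreover $\lambda e_p$ must be exact for $p\in J$.

Conversely, given such $\tau,\chi,\phi$, put $\lambda x^\alpha=\chi(\alpha)x^{\tau\alpha}$, and let $\lambda t_p$ be any primitives of the forms \eqref{eps}. Then $\lambda t_1-t_1$ and $\lambda t_3-t_3$ are constants, while $\lambda t_2-a_2t_2$ and $\lambda t_4-a_4t_4$ do not involve $t_2,t_4$ (whenever these variables are present). So $\lambda$ is bijective, it acts on forms by \eqref{eps}, and it solves \eqref{E}.

It remains to find the possible cohomology classes of $\phi$; by \eqref{H1} only the component of degree $0$ matters. Put $\nu=\sigma-\delta$ and write $\phi=g(e_1-\kappa'x^\nu e_3)$. This form is closed if and only if
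\[
\ptl_2g=\ptl_4g=0,\qquad\ptl_3g+\kappa'\ptl_1(x^\nu g)=0 .
\]
We may discard the components of $g$ with degree outside $\Z\nu$. So suppose $g=\sum_{n=i}^jg_nx^{n\nu}$, where the $g_n$ are polynomials in the $t_p$ and $g_i,g_j\ne0$. The highest term of the last equation is $(\ptl_1+j+1)g_j=0$. Hence $j=-1$, and $g_{-1}$ depends on $t_3$ only. The component of $\phi$ of degree $0$ is therefore $-\kappa'g_{-1}e_3$, which is exact if $3\in J$. If $3\notin J$, the lowest term gives $i(1-\delta_3)g_i=0$, so $\delta_3=1$; and in that case $g=x^{-\nu}$ is a solution.

Thus $\phi$ is exact in the nonresonant case, and the exactness of the $\lambda e_p$ is condition (a). In the resonant case the classes of $\phi$ are exactly those of $ke_3$, $k\in\F$. If $2\in J$, the exactness of $\lambda e_2$ forces $k=0$, and we get (a) again. If $2\notin J$, then $4\in J$, and $k=a_3/\kappa$ makes $\lambda e_4$ exact for any $a_3$. This is the exception in (a).
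\end{proof}

\begin{example}
(1) For type I over an algebraically closed field, Theorem \ref{class} agrees with the criterion of [14, Theorem 3.1]. In general that criterion fails. Take $J=\{2,4\}$, $\delta=e_3$, and
\[
\Gamma=\Z e_1+\Z e_3,\qquad\Gamma'=\tfrac12\Z e_1+\Z e_3 .
\]
These data satisfy the assumptions of [14], whose criterion requires $\Gamma=\Gamma'$. Yet the substitution $x^{e_1}\mapsto x^{e_1/2}$, $t_2\mapsto2x^{-e_1/2}t_2$, which fixes $x^{e_3}$ and $t_4$, is an isomorphism $\cB\to\cB'$.

(2) Condition (c) cannot be dropped. Take $J=\emptyset$, $\delta=e_3$ and $\Gamma_n=\frac12\Z\times n\Z\times\Z\times\Z$. If $\tau\Gamma_1=\Gamma_2$, then $a_2/a_4=\pm2$, whereas $\chi(\sigma)=\chi(e_1/2)^2$. So the two algebras are isomorphic over $\Q(\sqrt2)$ but not over $\Q$.
\end{example}

Let $\mathfrak t$ be the space of derivations $Y$ of the associative algebra $\cA$ such that $Yt_p\in\F$ for $p\in J$ and $Yx^\alpha=m(\alpha)x^\alpha$, where $m:\Gamma\to\F$ is additive and $m(\sigma)=m(\delta)=0$.

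\begin{theorem}
The Lie algebra $\Der\cB$ is spanned by $\mathfrak t$ and the following operators:

{\rm(i)} $x^\sigma(\ptl_1(u)\ptl_2-\ptl_2(u)\ptl_1)+x^\delta(\ptl_3(u)+u)\ptl_4$, for $u\in\cA$ with $\ptl_4u=0$;

{\rm(ii)} $x^{e_1}\ptl_1$, $x^{e_1}\ptl_2$ and $x^{\delta-e_3}\ptl_4$, if $e_3\in\Gamma$;

{\rm(iii)} $1+\ptl_1-t_4\ptl_4$, if $4\in J$.
\end{theorem}

\begin{proof}
By Theorem \ref{rigid}(iii), it suffices to find the derivations $D=Y+h$ of $(\cA,[\cdot,\cdot])$. Since $[Y,X_u]=X_{Du}$, the Lie derivative $\cL_Y$ acts on forms. The condition on $D$ is the infinitesimal version of \eqref{conf}:
\[
\cL_Y\omega=-h\omega,\qquad\cL_Y\vt=dh .
\]
Applying $\cL_Y$ to $d\omega=-e_3\wedge\omega$ gives $\cL_Ye_3=dh$. Write $Yx^\delta=\delta_3yx^\delta$. Then $\cL_Ye_3=dy$ and $\cL_Y\vt=d(x^{-\delta}y)$, so $(1-x^{-\delta})y\in\F$. As $1-x^{-\delta}$ is neither zero nor a unit, $y=0$. So the condition is equivalent to $h\in\F$, $Yx^\delta=0$ and $\cL_Y\omega=-h\omega$. The elements of $\mathfrak t$ satisfy it with $h=0$.

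The forms $\cL_Y\alpha=d(x^{-\alpha}Yx^\alpha)$ for $\alpha\in\Gamma$, and $\cL_Yv=d(Yt_v)$ for $v\in W$, are exact. By \eqref{UW} we may write $\cL_Ye_p=dy_p$ for all $p$. Then $Y-\sum y_p\ptl_p$ multiplies each $x^\alpha$ by a scalar and maps each $t_p$ to a scalar. After changing $y_1,y_3$ by constants, it lies in $\mathfrak t$. So we may assume $Y=\sum y_p\ptl_p$, where $y_3=0$ because $Yx^\delta=0$. Equivalently, $Y=\Lambda(\phi,\cdot)$ with $\phi=\phi_1e_1+\phi_2e_2+\phi_3e_3$. The contraction of $\omega$ with $Y$ is $-\phi$, and Cartan's formula turns $\cL_Y\omega=-h\omega$ into
\[
d_{e_3}\phi=h\omega .
\]
The coefficient of $e_3\wedge e_4$ gives $-\ptl_4\phi_3=hx^{-\delta}$, so $h=0$ if $4\notin J$. If $4\in J$, then $h=1$, $\phi=-x^{-\sigma}e_2-x^{-\delta}t_4e_3$ is a solution, and it gives (iii).

It remains to take $h=0$. By \eqref{H1}, $\phi=d_{e_3}u+x^{-e_3}v$, where we may assume $v_4=0$ if $4\in J$. The vanishing of the coefficient of $e_4$ reads $\ptl_4u=-v_4x^{-e_3}$. If $4\notin J$, then $\ptl_4$ is semisimple, so again $v_4=0$. Hence $\ptl_4u=0$ and $v\in\la e_1,e_2,e_3\ra$. These solutions give (i) and (ii).
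\end{proof}

For products which are not primitive, Theorem \ref{rigid} shows only that an isomorphism is a quotient of two differential operators. This leaves the following question.

\begin{problem}
Determine which quotients of differential operators occur as isomorphisms between the simple algebras of two transitive products which are not primitive.
\end{problem}

\end{document}
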